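\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\kos}{/\!\!/}

\begin{document}

\title{Pure descent and the projective stable category of an arbitrary scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

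\begin{abstract}
We prove that the homotopy category of unbounded complexes of projective modules descends universally along a map of commutative rings if and only if the map is pure. No finiteness hypothesis is needed, and the coefficients may be noncommutative. As a result, the projective stable category of a coherent scheme extends to a sheaf for the flat topology on all schemes and algebraic stacks. We also show that the homotopy category of projectives is the sheafification of the derived category for the pure topology, over every $\Q$-algebra and every noetherian local ring.
\end{abstract}

\maketitle

\section{introduction}

Let $R$ be a commutative ring and let $K(Proj\,R)$ be the chain homotopy category of unbounded complexes of projective $R$-modules. Gorenstein homological algebra takes place inside this category. In particular, it contains the projective stable category of Bravo, Gillespie and Hovey~\cite{BGH}. When $R$ is coherent, the latter consists of the \emph{F-totally acyclic} complexes: those which are acyclic and stay acyclic after tensoring with any injective module. Our aim is to show that these categories are local objects of algebraic geometry, in the strongest possible sense.

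We first recall how they have been carried over to schemes, where projective objects are scarce. Neeman~\cite{neeman} identified $K(Proj\,R)$ with the derived category of flat modules. Murfet~\cite{murfet} then used the derived category $D(Flat\,X)$ of flat sheaves as a substitute on a scheme $X$. Murfet and Salarian~\cite{MS} defined its totally acyclic part for semi-separated noetherian $X$; see also~\cite{CET}. Estrada and Gillespie~\cite{EG} set out to define the projective stable category of an arbitrary scheme. They obtained a theory with a local notion of acyclicity when $X$ is semi-separated and coherent. This rests on the result of Christensen, Estrada and Iacob~\cite{CEI} that F-total acyclicity is a local property.

In these papers, what is local is a \emph{property} of a complex that is already given on all of $X$. The constructions therefore depend on a global supply of flat sheaves. We prove that the \emph{categories} are local, so that objects and morphisms can be glued. For this we regard $K(Proj\,\Lambda)$ as a stable $\infty$-category $\bK(\Lambda)$. A map $R\to S$ of commutative rings is \emph{pure} if $M\to S\otimes_RM$ is injective for every $R$-module $M$. Faithfully flat maps are pure, and so are maps that split as maps of $R$-modules. We write $S^n=S\otimes_R\cdots\otimes_RS$, with $n+1$ factors. These tensor products are not derived.

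\begin{theorem}\label{main-descent}
The following are equivalent for a map $R\to S$ of commutative rings.
\begin{enumerate}
\item The map is pure.
\item For every $R$-algebra $\Lambda$, not necessarily commutative, extension of scalars is an equivalence
$$\bK(\Lambda)\longrightarrow \Tot\,\bK(S^\bullet\otimes_R\Lambda).$$
\end{enumerate}
\end{theorem}

For modules in place of complexes this is Olivier's theorem~\cite{olivier}. The pure maps are the covering maps of the canonical topology on affine schemes; see~\cite{AF} for both facts. Pure descent of projectivity is proved in~\cite{angermuller}. The closest earlier results for unbounded complexes concern ind-coherent sheaves, which agree with $K(Proj\,R)$ when $R$ is noetherian with a dualizing complex~\cite{IK}. Gaitsgory~\cite{gaitsgory} proved flat and proper descent for them, using derived fiber products and finite type hypotheses over a field of characteristic zero. Raskin~\cite{raskin} proved flat descent for a non-noetherian version. Those categories are compactly generated by construction, which $K(Proj\,R)$ need not be~\cite{neeman}. Also, when $S$ is not flat, the base change formula needed for the usual Barr--Beck argument is not available.

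Theorem~\ref{main-descent} lets us define $\bK(X)$ for any $X$ by gluing. The objects that are locally F-totally acyclic form a subcategory $\St(X)$, which we call the projective stable category of $X$.

\begin{theorem}\label{main-stable}
Let $X$ be any scheme or algebraic stack.
\begin{enumerate}
\item Let $U\to X$ be faithfully flat, and either quasi-compact or locally of finite presentation. Then $\St(X)$ is the limit of the categories $\St(U\times_X\cdots\times_XU)$ along the projections.
\item If $X$ is a quasi-compact semi-separated scheme, the homotopy category of $\bK(X)$ is $D(Flat\,X)$, and $\St(X)$ corresponds to the F-totally acyclic complexes.
\item If $X$ is moreover coherent, the homotopy category of $\St(X)$ is the projective stable category of~\cite{EG}.
\end{enumerate}
\end{theorem}

Over a non-coherent ring, \cite{BGH} and~\cite{EG} work with the stronger condition of exact AC-acyclicity. We make no claim about the locality of that condition. The complexes we use are those whose cycles define the projectively coresolved Gorenstein flat modules of~\cite{SS}.

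The derived category $\bD(R)$ sits inside $\bK(R)$ as the K-projective complexes. Our last theorem says that, for large classes of rings, pure descent forces one to enlarge $\bD(R)$ to all of $\bK(R)$.

\begin{theorem}\label{main-sheafification}
Let $R$ be any commutative $\Q$-algebra, or a ring essentially of finite type over a noetherian local ring. Then there is a pure map $R\to S$ such that $S\otimes_RP$ is K-projective for every complex $P$ of projective $R$-modules. For any such map,
$$\bK(R)\simeq\Tot\,\bD(S^\bullet).$$
In particular, $\bK(R)$ is the value at $R$ of the sheafification of $\bD$ for the pure topology.
\end{theorem}

We do not know whether this holds for all rings of finite type over $\Z$, or for all non-noetherian rings of positive characteristic. In the Gorenstein case it identifies the projective stable category with the failure of descent for the derived category.

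\begin{corollary}\label{main-corollary}
In Theorem~\ref{main-sheafification}, suppose that $R$ is noetherian and Gorenstein. Then $\St(R)$ is equivalent to the category of descent data in $\Tot\,\bD(S^\bullet)$ whose totalization in $\bD(R)$ is zero, and there is a localization sequence
$$\bD(R)\longrightarrow\Tot\,\bD(S^\bullet)\longrightarrow\St(R).$$
\end{corollary}

Section~\ref{sec-prelim} collects the known results that we use. Theorem~\ref{main-descent} is proved in Section~\ref{sec-descent}, and Theorem~\ref{main-sheafification} and its corollary in Section~\ref{sec-regularizing}. Section~\ref{sec-schemes} passes to schemes and proves Theorem~\ref{main-stable}; it does not depend on Section~\ref{sec-regularizing}.

\section{preliminaries}\label{sec-prelim}

All rings are commutative, except those denoted by $\Lambda$. Modules are left modules unless we say otherwise, and differentials lower degree. For $\infty$-categories we refer to~\cite{HTT,HA}. Limits and sheaves over the category of all rings are formed in a larger universe.

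\subsection{Homotopy categories of complexes}
Let $\bC(\Lambda)$ be the dg nerve of the dg category of all complexes of $\Lambda$-modules. This is a stable $\infty$-category whose homotopy category is the usual chain homotopy category. It has products, computed degreewise, and hence all small limits. Let $\bK(\Lambda)$ be the full subcategory of complexes of projectives. Both are obtained from the corresponding ordinary categories of complexes by inverting the chain homotopy equivalences~\cite[Proposition~1.3.4.5]{HA}. So extension of scalars makes $\bK$ a functor of $\Lambda$.

We identify the derived category $\bD(\Lambda)$ with the full subcategory of K-projective complexes in $\bK(\Lambda)$. On this subcategory, extension of scalars is the derived tensor product.

\subsection{Pure acyclic and contraacyclic complexes}
A complex $W$ is \emph{pure acyclic} if $M\otimes_\Lambda W$ is acyclic for every right module $M$. Equivalently, $\Hom_\Lambda(N,W)$ is acyclic for every finitely presented module $N$. Following~\cite{becker}, we call $W$ \emph{contraacyclic} if every chain map from a complex of projectives to $W$ is null homotopic. We need two known results.

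\begin{lemma}\label{known}
Let $\Lambda$ be any ring.
\begin{enumerate}
\item Every pure acyclic complex is contraacyclic. In particular, a pure acyclic complex of projectives is contractible.
\item For every complex $Z$ there is a map $P\to Z$ from a complex of projectives whose cone is contraacyclic.
\end{enumerate}
\end{lemma}

Part (1) is due to Neeman~\cite{neeman} for complexes of flat modules; the general case is in~\cite{stovicek} and~\cite{emmanouil}. Part (2) is in~\cite{becker}, and is the case $A=0$ of~\cite[Theorem~6.1]{BGH}.

A complex $P$ is \emph{K-flat} if $E\otimes_\Lambda P$ is acyclic for every acyclic complex $E$ of right modules. This property is preserved by cones, summands and extension of scalars.

\begin{lemma}\label{kflat}
A complex $P$ of projectives is K-projective if and only if it is K-flat.
\end{lemma}

\begin{proof}
K-projective complexes are K-flat. Conversely, let $P$ be K-flat, and let $Z$ be the cone of a quasi-isomorphism to $P$ from a K-projective complex of projectives. Then $Z$ is acyclic and K-flat. If $F$ is a free resolution of a right module $M$, then $M\otimes Z$ is quasi-isomorphic to the acyclic complex $F\otimes Z$. So $Z$ is contractible by Lemma~\ref{known}(1).
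\end{proof}

\subsection{Totalizations and the Amitsur complex}\label{subsec-tot}
We write $\Tot$ for the limit of a cosimplicial object, and $H^i$ for the cohomology of a cosimplicial abelian group. Let $C^\bullet$ be a cosimplicial object of $\bD(\Z)$. If $H^iH_q(C^\bullet)=0$ for all $i>0$ and all $q$, then the natural map
\begin{equation}\label{BK}
H_q(\Tot C^\bullet)\longrightarrow H^0H_q(C^\bullet)
\end{equation}
is an isomorphism. Indeed, the Bousfield--Kan spectral sequence converges conditionally and collapses at $E_2$, so it converges strongly~\cite[Theorem~7.1]{boardman}. No boundedness is required.

Purity will enter through the following form of the exactness of the Amitsur complex.

\begin{lemma}\label{amitsur}
Let $R\to S$ be pure. Let $\Phi$ be an additive functor from $R$-modules to abelian groups which preserves direct limits. Then the complex
$$0\to\Phi(R)\to\Phi(S^0)\to\Phi(S^1)\to\cdots$$
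is exact.
\end{lemma}

\begin{proof}
A pure monomorphism is a direct limit of split monomorphisms. So $\Psi(R)\to\Psi(S)$ is injective for every additive functor $\Psi$ preserving direct limits. Take $\Psi(N)$ to be any one of the cohomology groups of
$$0\to\Phi(N)\to\Phi(N\otimes_RS^0)\to\Phi(N\otimes_RS^1)\to\cdots.$$
The complex $0\to S\to S\otimes_RS^0\to\cdots$ is contracted by multiplying the first two factors. So $\Psi(S)=0$, and hence $\Psi(R)=0$.
\end{proof}

\section{Descent for complexes of projective modules}\label{sec-descent}

In this section we prove Theorem~\ref{main-descent}. The totalization of a descent datum is a complex whose terms are in general far from flat. We show that it still behaves like a complex of flat modules, in the following sense.

\begin{definition}
A complex $W$ of $\Lambda$-modules is \textbf{weakly K-flat} if $E\otimes_\Lambda W$ is acyclic for every \emph{bounded} acyclic complex $E$ of right modules.
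\end{definition}

Every complex of flat modules is weakly K-flat. The next lemma thus extends Neeman's theorem~\cite{neeman} that a contraacyclic complex of flats is pure acyclic. As in his work, we test against half-infinite complexes of finitely generated free modules.

\begin{lemma}\label{weakly-flat}
A complex $W$ which is weakly K-flat and contraacyclic is pure acyclic.
\end{lemma}

\begin{proof}
Let $F_1\to F_0\to N\to0$ be a presentation by finitely generated free modules. Applying $(-)^*=\Hom_\Lambda(-,\Lambda)$ gives an exact sequence $0\to N^*\to F_0^*\to F_1^*\to L\to0$. Its tensor product with $W$ has acyclic total complex. So does the exact sequence of complexes
$$0\to\Hom_\Lambda(N,W)\to F_0^*\otimes W\to F_1^*\otimes W\to L\otimes W\to0.$$
Comparing the two, we see that $N^*\otimes W\to\Hom_\Lambda(N,W)$ is a quasi-isomorphism. So every map $f\colon N\to W_j$ with $df=0$ has the form $g+dh$, where $g$ factors through a finitely generated free module.

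Now let $N_0$ be finitely presented and let $f_0\colon N_0\to W_0$ satisfy $df_0=0$. Suppose we have constructed $f_i\colon N_i\to W_{-i}$, with $N_i$ finitely presented and $df_i=0$. Write
$$f_i=b_ia_i+dh_i,\qquad N_i\xrightarrow{a_i}Q_{-i}\xrightarrow{b_i}W_{-i},\qquad h_i\colon N_i\to W_{-i+1},$$
with $Q_{-i}$ finitely generated and free. Let $\pi_i\colon Q_{-i}\to N_{i+1}$ be the cokernel of $a_i$. Since $db_ia_i=0$, we have $db_i=f_{i+1}\pi_i$ for a unique $f_{i+1}$, and $df_{i+1}=0$. This continues the construction.

The maps $a_{i+1}\pi_i$ make $Q=(Q_0\to Q_{-1}\to\cdots)$ a complex. Put $\varphi_i=b_i-h_{i+1}\pi_i$. Then
$$d\varphi_i=b_{i+1}a_{i+1}\pi_i=\varphi_{i+1}a_{i+1}\pi_i,$$
so $\varphi\colon Q\to W$ is a chain map. It is null homotopic, so $\varphi_0=ds+s'a_1\pi_0$ for some $s$ and $s'$. Therefore $f_0=\varphi_0a_0+dh_0=d(sa_0+h_0)$. The same argument applies in every degree, so $\Hom_\Lambda(N_0,W)$ is acyclic.
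\end{proof}

\subsection{The totalization of a descent datum}

\begin{setup}\label{setup}
Let $R\to S$ be pure, let $\Lambda$ be an $R$-algebra, and put $\Lambda^n=S^n\otimes_R\Lambda$. Let $Y$ be an object of $\Tot\bK(\Lambda^\bullet)$. It consists of complexes $Y^n$ of projective $\Lambda^n$-modules, with homotopy coherent maps $Y^m\to Y^n$ for $[m]\to[n]$, such that each $\Lambda^n\otimes_{\Lambda^m}Y^m\to Y^n$ is a homotopy equivalence. Restriction of scalars makes $Y^\bullet$ a cosimplicial object of $\bC(\Lambda)$, and we set
$$\Gamma Y=\Tot Y^\bullet\in\bC(\Lambda).$$
Similarly, a cosimplicial complex $\cM^\bullet$ of right $\Lambda^\bullet$-modules gives a cosimplicial object $\cM^\bullet\otimes_{\Lambda^\bullet}Y^\bullet$ of $\bD(\Z)$, functorially in $\cM^\bullet$.
\end{setup}

Formally, $Y$ is a cocartesian section of the fibration obtained from the ordinary category of pairs $([n],P)$, with $P$ a complex of projective $\Lambda^n$-modules, by inverting the homotopy equivalences in each fiber; see~\cite[Corollary~3.3.3.2]{HTT} and~\cite[Proposition~2.1.4]{hinich}. Both constructions above are functors on this ordinary category which preserve homotopy equivalences, so they can be applied to $Y$.

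The next lemma is the key step. It compares $Y^\bullet$ with the constant object $Y^0$.

\begin{lemma}\label{key}
For all $i\geq0$ and $q\in\Z$ there is an injection
$$H^iH_q(\cM^\bullet\otimes_{\Lambda^\bullet}Y^\bullet)\hookrightarrow H^iH_q(\cM^\bullet\otimes_\Lambda Y^0).$$
\end{lemma}

\begin{proof}
The functor $\Phi(N)=H^iH_q(N\otimes_R\cM^\bullet\otimes_{\Lambda^\bullet}Y^\bullet)$ on $R$-modules is additive and preserves direct limits. So $\Phi(R)$ embeds in $\Phi(S)$ by Lemma~\ref{amitsur}, and it remains to identify $\Phi(S)$.

Write $\Lambda^{n+1}=S\otimes_R\Lambda^n$, where the first factor belongs to the vertex $0$. The inclusions of $\{1,\dots,n+1\}$ and of $\{0\}$ in $[n+1]$ give $\Lambda^{n+1}$-linear homotopy equivalences
\begin{equation}\label{decalage}
S\otimes_RY^n\longrightarrow Y^{n+1}\longleftarrow S^n\otimes_RY^0.
\end{equation}
They are natural in $[n]$ up to homotopy, where $[m]\to[n]$ acts on the middle term through its extension $[m+1]\to[n+1]$ fixing the new vertex $0$. Applying $H_q(\cM^n\otimes_{\Lambda^n}-)$ gives an isomorphism of cosimplicial groups
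$$H_q(S\otimes_R\cM^\bullet\otimes_{\Lambda^\bullet}Y^\bullet)\cong H_q(\cM^\bullet\otimes_\Lambda Y^0),$$
as required.
\end{proof}

\begin{proposition}\label{gamma}
In Setup~\ref{setup} the following hold.
\begin{enumerate}
\item For every bounded complex $E$ of right $\Lambda$-modules, the natural map $E\otimes_\Lambda\Gamma Y\to\Tot(E\otimes_\Lambda Y^\bullet)$ is a quasi-isomorphism, and both sides have homology $H^0H_*(E\otimes_\Lambda Y^\bullet)$.
\item The complex $\Gamma Y$ is weakly K-flat.
\item For every right $\Lambda^0$-module $M$ we have $H_*(M\otimes_\Lambda\Gamma Y)\cong H_*(M\otimes_{\Lambda^0}Y^0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take $\cM^\bullet=S^\bullet\otimes_RE$, so that $\cM^\bullet\otimes_{\Lambda^\bullet}Y^\bullet=E\otimes_\Lambda Y^\bullet$. Apply Lemma~\ref{key}, and then Lemma~\ref{amitsur} to the functor $N\mapsto H_q(N\otimes_RE\otimes_\Lambda Y^0)$. This gives $H^iH_q(E\otimes_\Lambda Y^\bullet)=0$ for $i>0$. By~\eqref{BK}, the homology of $\Tot(E\otimes_\Lambda Y^\bullet)$ is as stated. In particular, it commutes with direct limits in $E$. Since $E$ is a direct limit of bounded complexes of finitely presented modules, we may assume that it is such a complex. Then $E\otimes_\Lambda-\colon\bC(\Lambda)\to\bD(\Z)$ is exact and preserves products, so it preserves all limits. This proves (1).

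For (2), let $E$ be bounded and acyclic, and keep the same $\cM^\bullet$. By (1), we must show that $\Tot(\cM^\bullet\otimes_{\Lambda^\bullet}Y^\bullet)=0$. The canonical truncations give a finite filtration of $\cM^\bullet$. Its quotients map quasi-isomorphically to shifts of the cosimplicial modules
$$\mathcal H_j^\bullet=H_j(S^\bullet\otimes_RE).$$
Since $Y^n$ is a complex of flat $\Lambda^n$-modules, tensoring with it preserves short exact sequences, and quasi-isomorphisms between bounded complexes. So it is enough to show that $\Tot(\mathcal H_j^\bullet\otimes_{\Lambda^\bullet}Y^\bullet)=0$ for each $j$. By Lemma~\ref{key}, the group $H^iH_q(\mathcal H_j^\bullet\otimes_{\Lambda^\bullet}Y^\bullet)$ embeds in $H^i\Phi(S^\bullet)$, where
$$\Phi(N)=H_q\bigl(H_j(N\otimes_RE)\otimes_\Lambda Y^0\bigr).$$
Since $E$ is acyclic, $\Phi(R)=0$. By Lemma~\ref{amitsur}, $H^i\Phi(S^\bullet)$ vanishes for all $i$, including $i=0$. Now~\eqref{BK} proves (2).

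For (3), note that $M\otimes_\Lambda Y^n=M\otimes_{\Lambda^0}(S\otimes_RY^n)$. Applying $M\otimes_{\Lambda^0}-$ to~\eqref{decalage}, we get
$$H_q(M\otimes_\Lambda Y^\bullet)\cong H_q\bigl(S^\bullet\otimes_R(M\otimes_{\Lambda^0}Y^0)\bigr).$$
Take $H^0$, and use (1) on the left and Lemma~\ref{amitsur} on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-descent}]
Suppose $R\to S$ is pure. Write $u^*P=S^\bullet\otimes_RP$ for $P\in\bK(\Lambda)$. The adjunctions between extension and restriction of scalars give
$$\Map(u^*P,Y)\simeq\Tot\Map_{\bC(\Lambda)}(P,Y^\bullet)\simeq\Map_{\bC(\Lambda)}(P,\Gamma Y).$$
Let $M$ be a right $\Lambda$-module. By Proposition~\ref{gamma}(1) and Lemma~\ref{amitsur}, the map
$$H_q(M\otimes_\Lambda P)\to H_q(M\otimes_\Lambda\Gamma u^*P)=H^0H_q(S^\bullet\otimes_RM\otimes_\Lambda P)$$
is an isomorphism. So the cone of $P\to\Gamma u^*P$ is pure acyclic, and hence contraacyclic by Lemma~\ref{known}(1). It follows that $u^*$ is fully faithful.

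Given a descent datum $Y$, use Lemma~\ref{known}(2) to choose $P\to\Gamma Y$ with contraacyclic cone. Let $Y'$ be the cone of the corresponding map $u^*P\to Y$. The octahedral axiom for $P\to\Gamma u^*P\to\Gamma Y$ shows that $\Gamma Y'$ is contraacyclic. It is weakly K-flat by Proposition~\ref{gamma}(2), so it is pure acyclic by Lemma~\ref{weakly-flat}. By Proposition~\ref{gamma}(3), $(Y')^0$ is then a pure acyclic complex of projective $\Lambda^0$-modules, so it is contractible. Each $(Y')^n$ is obtained from it by extension of scalars. Thus $Y'=0$ and $Y\simeq u^*P$.

Conversely, assume (2), and let $\Lambda=R\oplus M$ be the trivial extension by a module $M$. Comparing endomorphisms of $\Lambda$ and of $u^*\Lambda$ shows that $\Lambda$ is the equalizer of $\Lambda^0\rightrightarrows\Lambda^1$. In particular $M\to S\otimes_RM$ is injective.
\end{proof}

A cover for the \textbf{pure topology} is a finite family $\{R\to S_i\}$ such that $R\to\prod S_i$ is pure. Since $\bK$ preserves finite products, it is a sheaf for this topology.

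\section{Sheafifying the derived category}\label{sec-regularizing}

We now prove Theorem~\ref{main-sheafification}. The hardest case is mixed characteristic $(0,p)$. There we build one extension that works away from $p$, using invariant theory, and another that works along $p$, using Frobenius. By a \emph{split extension} we mean a ring map $R\to S$ with an $R$-linear retraction. Tensor products of split extensions, finite or infinite, are again split.

\begin{definition}
A ring map $R\to S$ is \textbf{regularizing} if $S\otimes_RP$ is K-flat over $S$ for every complex $P$ of projective $R$-modules.
\end{definition}

A composite of ring maps is regularizing as soon as one of its factors is. For a complex $P$ and a ring element $u$, we write $P\kos u$ for the cone of multiplication by $u$ on $P$.

\begin{lemma}\label{koszul}
Let $P$ be a complex of flat modules over a ring $T$, and let $u,v\in T$.
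\begin{enumerate}
\item If $u$ is a nonzerodivisor and $P/uP$ is K-flat over $T/uT$, then $P\kos u$ is K-flat over $T$.
\item If $P\kos u$ and $P\kos v$ are K-flat, then so is $P\kos uv$.
\item If $P\kos u$ is K-flat, then $P/uP$ is K-flat over $T/uT$.
\item If $P\kos u$ is K-flat and $P[1/u]$ is K-flat over $T[1/u]$, then $P$ is K-flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be an acyclic complex. For (1), choose an exact sequence $0\to E'\to F\to E\to0$ with $F$ a contractible complex of free modules. It suffices to show that $E'\otimes(P\kos u)$ is acyclic. Now $u$ acts injectively on $E'$ and on $E'\otimes P$. So $E'/uE'$ is acyclic, and $E'\otimes(P\kos u)$ is quasi-isomorphic to the acyclic complex $E'/uE'\otimes_{T/uT}P/uP$.

Part (2) follows from the octahedral axiom. Part (3) holds because $P/uP$ is a summand of $T/uT\otimes(P\kos u)$. In (4), $u$ acts bijectively on $H_*(E\otimes P)$, while this module vanishes after inverting $u$.
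\end{proof}

\subsection{Away from the residue characteristic}
Roberts's example~\cite{roberts} shows that in characteristic zero one can sometimes solve unexpected equations in an algebra that still has a nonzero linear map back to the base. The next proposition is in the same spirit. It uses the Reynolds operator, with a bound on its denominators.

\begin{proposition}\label{cayley}
Let $p$ be a prime and $R$ a $\Z_{(p)}$-algebra. Let $A,M,C$ be finite matrices over $R$ with $AM=0$ and $MC=0$. Then there are an integer $c$, a split extension $R\to S$, and matrices $U,V$ over $S$ such that
$$AU=0,\qquad VC=0,\qquad UV=p^cM.$$
\end{proposition}

\begin{proof}
Say $M$ is $m\times n$. Put $r=m+1$ and $c=r(r+1)$. For any $m'\leq r$ and any $n'$, let $U,V,W$ be matrices of indeterminates of sizes $m'\times r$, $r\times n'$ and $m'\times n'$. The group $GL_r$ acts on $\Q[U,V]$ through $(U,V)\mapsto(Ug,g^{-1}V)$. Since $m'\leq r$, the first and second fundamental theorems of invariant theory~\cite{weyl} say that $W\mapsto UV$ identifies $\Q[W]$ with the ring of invariants. Let $\rho\colon\Q[U,V]\to\Q[W]$ be the Reynolds operator. It is $\Q[W]$-linear, and it kills the forms of bidegree $(i,j)$ for $i\neq j$. On a form $x$ of bidegree $(k,k)$ it is given by Cayley's $\Omega$-process~\cite[Section~4.5.3]{DK}:
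$$\rho(x)=\frac1{c_k}\,\Omega^k\bigl(x(Ug,\operatorname{adj}(g)V)\bigr),\qquad
\Omega=\det\Bigl(\frac{\partial}{\partial g_{ij}}\Bigr),\qquad
c_k=\prod_{i=0}^{r-1}\frac{(k+i)!}{i!}.$$
If $x$ has integer coefficients, then so does $c_k\rho(x)$ as a polynomial in $U,V$. Specializing $U$ to $(I\ \ 0)$ shows that it also has integer coefficients as a polynomial in $W$. For $k\geq1$, the $p$-adic valuation of $c_k$ is at most $r(k+r)\leq ck$.

Let $\lambda$ be $p^{ck}\rho$ in bidegree $(k,k)$, and zero in the other bidegrees. By the above, $\lambda$ is defined over $\Z_{(p)}$. It therefore induces an $R$-linear map $\lambda\colon R[U,V]\to R[W]$ with
\begin{equation}\label{lambda}
\lambda(1)=1,\qquad\lambda\bigl((UV)_{ij}\,x\bigr)=p^cW_{ij}\,\lambda(x).
\end{equation}
The maps $\lambda$ for different sizes $(m',n')$ commute with the substitutions
$$(U,V,W)\mapsto(LU,\ VL',\ LWL'),$$
where $L$ and $L'$ are rectangular matrices over $R$. Indeed, this amounts to polynomial identities over $\Z_{(p)}$ in the entries of $L$ and $L'$. They hold for rational $L,L'$, because the substitution is then equivariant and preserves bidegrees.

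Now take $(m',n')=(m,n)$, and let $\mu\colon R[U,V]\to R$ be $\lambda$ followed by $W\mapsto M$. We claim that $\mu$ vanishes on the ideal $J$ generated by the entries of $AU$, $VC$ and $UV-p^cM$. It is then a retraction for $S=R[U,V]/J$, and the proof is complete.

For multiples of the entries of $UV-p^cM$, the claim follows from~\eqref{lambda}. Next let $a$ be a row of $A$ and let $x\in R[U,V]$. Add a new row of indeterminates $u$ to $U$, and a new row $w$ to $W$. This is allowed since $m+1\leq r$. For an entry $u_j$ of $u$, put $y=\lambda(u_jx)\in R[W,w]$. The substitution $u\mapsto0$, $w\mapsto0$ shows that $y$ lies in the ideal generated by the entries of $w$. The substitution $u\mapsto aU$, $w\mapsto aW$ then shows that $\lambda((aU)_jx)$ lies in the ideal generated by the entries of $aW$. Since $aM=0$, we get $\mu((aU)_jx)=0$. The entries of $VC$ are treated in the same way, by adding a column to $V$ and to $W$.
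\end{proof}

\begin{corollary}\label{generic}
Every $\Z_{(p)}$-algebra $R$ has a split extension $S$ such that $R\to S[1/p]$ is regularizing.
\end{corollary}

\begin{proof}
Put $S_0=R$. Let $S_{i+1}$ be the tensor product over $S_i$ of the extensions given by Proposition~\ref{cayley}, for all triples $(A,M,C)$ over $S_i$. The composite retractions $S_i\to R$ are compatible, so $S=\bigcup S_i$ is a split extension of $R$. After clearing denominators, we see that whenever $AM=0$ and $MC=0$ over $T=S[1/p]$, there is a factorization $M=UV$ over $T$ with $AU=0$ and $VC=0$.

Let $K$ be the kernel of a map of free $T$-modules, and let $\sum a_iz_i=0$ be a relation in $K$. Let $M$ have as rows the coordinates of the $z_i$ in a finitely generated free summand containing them. Let $C$ be the matrix of the map on that summand, and let $A=(a_i)$. In the factorization $M=UV$, the rows of $V$ lie in $K$ and $AU=0$. So $K$ is flat, by the equational criterion.

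Hence every acyclic complex of projective $T$-modules has flat cycles. It is then pure acyclic, so it is contractible. Therefore every complex of projective $T$-modules is K-projective.
\end{proof}

\subsection{Replacing finite covers by split extensions}
Frobenius will give us finite covers that are regularizing but usually not pure. The following construction with an extended Rees algebra corrects this.

\begin{proposition}\label{rees}
Let $R$ be noetherian, and let $R\to R'$ be module-finite and surjective on spectra. Then there is a split extension $R\to S$ with this property: if $P$ is a complex of flat $R$-modules and $R'\otimes_RP$ is K-flat over $R'$, then $S\otimes_RP$ is K-flat over $S$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_m$ generate $R'$, and choose monic polynomials $f_i$ over $R$ with $f_i(x_i)=0$. Adjoining roots one at a time gives a finite split extension $R_1$ of $R$ over which $f_i=\prod_j(x-\alpha_{ij})$ for each $i$. For a choice $\sigma$ of one root of each $f_i$, the ring
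$$(R_1\otimes_RR')/(x_1-\alpha_{1\sigma(1)},\dots,x_m-\alpha_{m\sigma(m)})$$
has the form $R_1/I_\sigma$, and it is an $R'$-algebra. Every prime of $R_1$ lifts to $R_1\otimes_RR'$, so it contains some $I_\sigma$. Thus $\prod_\sigma I_\sigma$ is nilpotent. Allowing repetitions, we get ideals $I_1,\dots,I_N$ of $R_1$ with $I_1\cdots I_N=0$, such that each $R\to R_1/I_j$ factors through $R'$.

Consider the $\Z^N$-graded ring
$$T=R_1[I_1t_1,\dots,I_Nt_N,u_1,\dots,u_N]\subseteq R_1[t_1^{\pm1},\dots,t_N^{\pm1}],\qquad u_j=t_j^{-1}.$$
Put $u=u_1\cdots u_N$ and $S=T/uT$. The component of $T$ in degree $(1,\dots,1)$ is $I_1\cdots I_N\,t_1\cdots t_N=0$. So the component of $S$ in degree zero is $R_1$, and $S$ is a split extension of $R$.

Each $u_j$ is a nonzerodivisor of $T$, and $I_j\subseteq u_jT$. Hence $R\to T/u_jT$ factors through $R'$. If $R'\otimes_RP$ is K-flat, then Lemma~\ref{koszul}(1) shows that each $(T\otimes_RP)\kos u_j$ is K-flat. By parts (2) and (3) of that lemma, $S\otimes_RP$ is K-flat over $S$.
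\end{proof}

\subsection{Along the residue characteristic}
That high powers of Frobenius hide the homological complexity of a local ring is familiar from~\cite{AIM}. We deduce the version we need from the next lemma. Its first step is a standard use of the Artin--Rees lemma; compare~\cite{andre}.

\begin{lemma}\label{thickening}
Let $B$ be a regular noetherian ring of finite Krull dimension $\ell$, and let $I$ be an ideal. Then $B/I^n\to B/I$ is regularizing for some $n\geq1$.
\end{lemma}

\begin{proof}
\emph{Step 1. For each $s\geq1$ there is $s'\geq s$ such that the map
$$\Ext^i_B(B/I^s,N)\to\Ext^i_B(B/I^{s'},N)$$
is zero for all $i>0$ and all $B/I$-modules $N$.}

Let $F$ be a resolution of $B/I^s$ by finitely generated free modules, with $F_0=B$. By the Artin--Rees lemma there is $c\geq0$ such that
$$d(F_{i+1})\cap I^{j+c}F_i\subseteq d(I^jF_{i+1})\qquad\text{for }0\leq i<\ell\text{ and }j\geq0.$$
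Put $s'=s+\ell c$, and let $F'$ be a free resolution of $B/I^{s'}$ with $F'_0=B$. By induction on $i$, we can choose the comparison map $F'\to F$ to be the identity in degree $0$ and to send $F'_i$ into $I^{s'-ic}F_i\subseteq IF_i$ for $1\leq i\leq\ell$. This proves the claim for $i\leq\ell$. For $i>\ell$ the groups vanish.

\emph{Step 2. There is $n$ such that the map
$$\Ext^{\ell+1}_{B/I}(M,N)\to\Ext^{\ell+1}_{B/I^n}(M,N)$$
is zero for all $B/I$-modules $M$ and $N$.}

Put $s_0=1$, $s_{j+1}=s_j'$ and $n=s_\ell$. Let $J$ be an injective resolution of $N$ over $B$ of length at most $\ell$, and put $J(s)=\Hom_B(B/I^s,J)$. The complexes $J(s_j)/N$ have cohomology only in cohomological degrees $1,\dots,\ell$. By Step~1, the $\ell$ maps
$$J(s_0)/N\to J(s_1)/N\to\cdots\to J(s_\ell)/N$$
are zero on cohomology. So their composite is zero in $\bD(B/I^n)$, by induction using truncations. The connecting map $J(1)/N\to\Sigma N$ factors through this composite. Hence $N\to J(1)$ is a split monomorphism in $\bD(B/I^n)$. On the other hand, $J(1)$ is a complex of injective $B/I$-modules in cohomological degrees $0,\dots,\ell$. So every composite $M\to\Sigma^{\ell+1}N\to\Sigma^{\ell+1}J(1)$ in $\bD(B/I)$ is zero. The claim follows.

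\emph{Step 3. The map $B/I^n\to B/I$ is regularizing.}

Fix a $B/I$-module $M$, with a free resolution $G$ over $B/I$ and syzygies $M_0=M,M_1,\dots$. For a complex $Z$ of flat $B/I$-modules, let $\widehat H_q(Z)$ be the direct limit of the connecting maps
$$H_q(M_0\otimes Z)\to H_{q-1}(M_1\otimes Z)\to H_{q-2}(M_2\otimes Z)\to\cdots.$$
This is a homological functor of $Z$. We compute it in three cases.

If $Z$ is acyclic, all the maps are isomorphisms, so $\widehat H_q(Z)=H_q(M\otimes Z)$. If $Z$ is K-flat, the system is $H_q((G/G_{<t})\otimes Z)$ for $t\geq0$, and its direct limit is zero. Finally let $Z=P/IP$, for a complex $P$ of projective $B/I^n$-modules. Then $M_t\otimes Z=M_t\otimes_{B/I^n}P$. So a composite of $\ell+1$ consecutive connecting maps depends only on the corresponding Yoneda class over $B/I^n$. This class is zero by Step~2, and again $\widehat H_*(Z)=0$.

Now let $Z$ be the cone of a quasi-isomorphism to $P/IP$ from a K-projective complex of projectives. The three cases give $H_*(M\otimes Z)=0$. As $M$ was arbitrary, $Z$ is contractible by Lemma~\ref{known}(1). So $P/IP$ is K-projective.
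\end{proof}

\begin{proposition}\label{special}
Let $R$ be essentially of finite type over a complete noetherian local ring with perfect residue field of characteristic $p>0$. Then $R$ has a split extension $S$ such that $(S\otimes_RP)\kos p$ is K-flat for every complex $P$ of projective $R$-modules.
\end{proposition}

\begin{proof}
Let $A$ be a quotient of $R/pR$. By Cohen's structure theorem, $A=B/I$ for a regular $\mathbb F_p$-algebra $B$ of finite dimension, and the Frobenius of $A$ is a finite map. Let $n$ be as in Lemma~\ref{thickening}, and let $q\geq n$ be a power of $p$. The $q$-th power map $\phi_q\colon A\to A$ factors through $B/I^n\to B/I$, so it is regularizing.

Let $D$ be the quotient of $R$ by a minimal prime. We construct a finite injective map $D\to D'$ such that $(D'\otimes_RP)\kos p$ is K-flat for all $P$. If $p=0$ in $D$, we take $\phi_q$ for $A=D$. If $p$ is a unit in $D$, we take $D'=D$.

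Otherwise, choose $q$ as above for $A=D/pD$. Let $D^+$ be the integral closure of $D$ in an algebraic closure of its fraction field, and choose $\varpi\in D^+$ with $\varpi^q=p$. The ring $D^+$ is integrally closed and has all $q$-th roots. So $x\mapsto x^q$ is a ring isomorphism $D^+/\varpi\to D^+/p$. Composing $A\to D^+/p$ with its inverse gives a map $\theta$, and the natural map $D\to D^+/\varpi$ factors as
$$D\longrightarrow A\xrightarrow{\ \phi_q\ }A\xrightarrow{\ \theta\ }D^+/\varpi.$$
The second copy of $A$ is a finitely presented $D$-algebra. So $\theta$ lifts, as a map of $D$-algebras, to $D'/\varpi$ for some finite extension $D'\subseteq D^+$ of $D$ containing $\varpi$. Then $R\to D'/\varpi$ is regularizing. By Lemma~\ref{koszul}(1) and (2), $(D'\otimes_RP)\kos p$ is K-flat.

Let $R'$ be the product of the rings $D'$ over all minimal primes. Now apply Proposition~\ref{rees} to $R\to R'$ and the complexes $P\kos p$.
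\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{main-sheafification}]
We first find a pure regularizing map. If $R$ contains $\Q$, then Corollary~\ref{generic} provides one, for any choice of $p$. So let $R$ be essentially of finite type over a noetherian local ring of residue characteristic $p>0$. That local ring has a faithfully flat map to a complete noetherian local ring with algebraically closed residue field~\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. After this base change, which is pure, we may assume that $R$ is as in Proposition~\ref{special}. Let $S$ be the tensor product of the extensions from Proposition~\ref{special} and Corollary~\ref{generic}. It is split, and it is regularizing by Lemma~\ref{koszul}(4) with $u=p$. With Lemma~\ref{kflat}, this proves the first statement.

Now let $R\to S$ be any pure regularizing map. By Theorem~\ref{main-descent}, every object of $\Tot\bK(S^\bullet)$ has the form $S^\bullet\otimes_RP$. So it lies in the full subcategory $\Tot\bD(S^\bullet)$, which proves the equivalence.

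Finally, for any ring $T$, let $\bD^\sharp(T)\subseteq\bK(T)$ consist of the complexes that become K-projective after some pure extension. This is a local condition and $\bK$ is a sheaf, so $\bD^\sharp$ is a sheaf. The map $\bD\to\bD^\sharp$ is fully faithful and locally essentially surjective, so it is the sheafification. We have shown that $\bD^\sharp(R)=\bK(R)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-corollary}]
By the proof of Theorem~\ref{main-descent}, the totalization of $S^\bullet\otimes_RP$ is quasi-isomorphic to $P$. So the descent data with zero totalization correspond to the acyclic complexes of projectives. K-projective resolution is right adjoint to the inclusion $\bD(R)\to\bK(R)$, and its kernel consists of these complexes. This gives a localization sequence ending in the acyclic complexes. Since $R$ is Gorenstein, every injective module is a direct sum of modules of finite flat dimension. So every acyclic complex of projectives is F-totally acyclic.
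\end{proof}

\begin{example}
Let $k$ be a field, $S=k[x,y]$ and $R=k[x^2,xy,y^2]$. The extension is split, and it is regularizing because $S$ has finite global dimension. The complete resolution $P$ of the $R$-module $Rx+Ry$ is acyclic but not contractible. So $S^\bullet\otimes_RP$ is a nonzero object of $\Tot\bD(S^\bullet)$ with zero totalization. It does not come from $\bD(R)$.
\end{example}

\section{The projective stable category of a scheme}\label{sec-schemes}

For a scheme or algebraic stack $X$ we set
$$\bK(X)=\lim_{\Spec R\to X}\bK(R).$$
An object $P$ is thus a compatible family of complexes of projectives $P_R$, one for each map $\Spec R\to X$. This is the right Kan extension of a sheaf. So it satisfies descent along every morphism $U\to X$ such that each $\Spec R\to X$ lifts to $U$ after a pure extension of $R$.

\begin{definition}
An object $P$ of $\bK(X)$ is \textbf{F-totally acyclic} if $P_R$ is F-totally acyclic for every flat map $\Spec R\to X$. These objects form the \textbf{projective stable category} $\St(X)$.
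\end{definition}

Pullback along a flat morphism preserves this condition. For $\Lambda=R$, the next lemma is~\cite[Proposition~2.7]{CEI}. It shows in particular that $\St(R)=\St(\Spec R)$ consists of the F-totally acyclic complexes in the usual sense. Over a noncommutative ring, the condition is tested on injective right modules.

\begin{lemma}\label{ascent}
Let $R\to S$ be flat, $\Lambda$ an $R$-algebra, and $P$ a complex of flat $\Lambda$-modules. If $P$ is F-totally acyclic, then so is $S\otimes_RP$ over $S\otimes_R\Lambda$. The converse holds if $S$ is faithfully flat.
\end{lemma}

\begin{proof}
The statements about acyclicity are clear. By flatness, an injective right $S\otimes_R\Lambda$-module is injective over $\Lambda$, which proves the first assertion. If $S$ is faithfully flat, an injective right $\Lambda$-module $I$ embeds in $S\otimes_RI$, and hence in an injective $S\otimes_R\Lambda$-module. It is a summand of that module over $\Lambda$, which proves the converse.
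\end{proof}

Diagonal morphisms are rarely flat. So limits of stable categories over a \v Cech nerve will be taken along the face maps only. For $\bK$ this does not change the limit~\cite[Lemma~6.5.3.7]{HTT}. Theorem~\ref{main-descent} and Lemma~\ref{ascent} immediately give the following affine statement, which applies for example to the group algebra of any group.

\begin{corollary}
Let $\Lambda$ be any $R$-algebra, and let $\St(\Lambda)\subseteq\bK(\Lambda)$ consist of the F-totally acyclic complexes. Then $\St(\Lambda)\simeq\lim\St(S^\bullet\otimes_R\Lambda)$ for every faithfully flat map $R\to S$.
\end{corollary}

\subsection{Comparison with complexes of flat sheaves}
For a scheme $X$, let $\bF(X)$ be the Verdier quotient of the dg nerve of complexes of flat quasi-coherent sheaves by the acyclic complexes with flat cycles. Its homotopy category is $D(Flat\,X)$. Neeman's theorem~\cite{neeman} says that the natural functor $\bK(R)\to\bF(\Spec R)$ is an equivalence. The following \v Cech argument is of the kind used by Murfet~\cite{murfet} for noetherian schemes.

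\begin{proposition}\label{comparison}
Let $X$ be a quasi-compact semi-separated scheme, with a finite affine open cover $U_1,\dots,U_s$. Then there is an equivalence $\bF(X)\simeq\bK(X)$ which restricts to Neeman's equivalence on each $U_i$.
\end{proposition}

\begin{proof}
For nonempty $\sigma\subseteq\{1,\dots,s\}$, the intersection $U_\sigma$ is affine, and the inclusion $j_\sigma\colon U_\sigma\to X$ is a flat affine morphism. So $j_\sigma^*$ and $j_{\sigma*}$ are exact and preserve flat quasi-coherent sheaves. They therefore induce adjoint functors between $\bF(X)$ and $\bF(U_\sigma)$. Consequently the restriction functor
$$\bF(X)\longrightarrow\lim_\sigma\bF(U_\sigma)$$
has the right adjoint $(\mathscr F_\sigma)\mapsto\lim_\sigma j_{\sigma*}\mathscr F_\sigma$, which is a finite limit.

The unit is the map from a complex to the total complex of its \v Cech resolution. Its cone is contractible on each $U_i$, so it is acyclic with flat cycles. Thus the unit is an equivalence. For the counit, restrict $\lim_\sigma j_{\sigma*}\mathscr F_\sigma$ to $U_\tau$. Since $\mathscr F_\sigma$ and $\mathscr F_\tau$ are compatibly identified on $U_\sigma\cap U_\tau$, the result is the \v Cech resolution of $\mathscr F_\tau$ for the cover $\{U_i\cap U_\tau\}$. So the counit is an equivalence too. Hence
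$$\bF(X)\simeq\lim_\sigma\bF(U_\sigma)\simeq\lim_\sigma\bK(U_\sigma)\simeq\bK(X),$$
where the last step is Zariski descent for $\bK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-stable}]
For (1), let $\Spec R\to X$ be any map. The hypotheses give an affine scheme $\Spec R'$, smooth over $U\times_X\Spec R$, such that $R\to R'$ is faithfully flat. So $\bK$ satisfies descent along $U\to X$. It remains to see that $P\in\bK(X)$ is F-totally acyclic if its pullback to $U$ is. If $\Spec R\to X$ is flat, then so is $\Spec R'\to U$. Hence $R'\otimes_RP_R$ is F-totally acyclic, and so is $P_R$ by Lemma~\ref{ascent}.

For (2), use Proposition~\ref{comparison}. An acyclic complex of flat modules with flat cycles is pure acyclic, so Neeman's equivalence preserves and reflects F-total acyclicity. On both sides, the condition can be checked on the $U_i$, by (1) and by~\cite[Corollary~2.8]{CEI}.

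For (3), let $X$ be semi-separated and coherent. The projective stable category of~\cite{EG} is the homotopy category of the exact AC-acyclic flat model structure. By~\cite[Theorem~1.2 and Corollary~1.3]{EG}, its cofibrant objects are the F-totally acyclic complexes of flat sheaves, and it embeds fully faithfully in $D(Flat\,X)$ with these complexes as its essential image. So (3) follows from (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{andre} M.~Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Springer, 1974.

\bibitem{AF} Y.~Andr\'e and L.~Fiorot, \emph{On the canonical, fpqc, and finite topologies on affine schemes. The state of the art}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022), 81--114.

\bibitem{angermuller} G.~Angerm\"uller, \emph{Pure descent for projectivity of modules}, Arch. Math. (Basel) \textbf{116} (2021), 19--22.

\bibitem{AIM} L.~L. Avramov, S.~Iyengar and C.~Miller, \emph{Homology over local homomorphisms}, Amer. J. Math. \textbf{128} (2006), 23--90.

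\bibitem{becker} H.~Becker, \emph{Models for singularity categories}, Adv. Math. \textbf{254} (2014), 187--232.

\bibitem{boardman} J.~M. Boardman, \emph{Conditionally convergent spectral sequences}, Contemp. Math. \textbf{239} (1999), 49--84.

\bibitem{BGH} D.~Bravo, J.~Gillespie and M.~Hovey, \emph{The stable module category of a general ring}, arXiv:1405.5768.

\bibitem{CEI} L.~W. Christensen, S.~Estrada and A.~Iacob, \emph{A Zariski-local notion of F-total acyclicity for complexes of sheaves}, Quaest. Math. \textbf{40} (2017), 197--214.

\bibitem{CET} L.~W. Christensen, S.~Estrada and P.~Thompson, \emph{The stable category of Gorenstein flat sheaves on a noetherian scheme}, Proc. Amer. Math. Soc. \textbf{149} (2021), 525--538.

\bibitem{DK} H.~Derksen and G.~Kemper, \emph{Computational invariant theory}, Springer, 2002.

\bibitem{emmanouil} I.~Emmanouil, \emph{On pure acyclic complexes}, J. Algebra \textbf{465} (2016), 190--213.

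\bibitem{EG} S.~Estrada and J.~Gillespie, \emph{The projective stable category of a coherent scheme}, arXiv:1511.02907.

\bibitem{gaitsgory} D.~Gaitsgory, \emph{Ind-coherent sheaves}, Mosc. Math. J. \textbf{13} (2013), 399--528.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{hinich} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. \textbf{18} (2016), 27--48.

\bibitem{IK} S.~Iyengar and H.~Krause, \emph{Acyclicity versus total acyclicity for complexes over noetherian rings}, Doc. Math. \textbf{11} (2006), 207--240.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{murfet} D.~Murfet, \emph{The mock homotopy category of projectives and Grothendieck duality}, Ph.D. thesis, Australian National University, 2007.

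\bibitem{MS} D.~Murfet and S.~Salarian, \emph{Totally acyclic complexes over noetherian schemes}, Adv. Math. \textbf{226} (2011), 1096--1133.

\bibitem{neeman} A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{olivier} J.-P. Olivier, \emph{Descente par morphismes purs}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 821--823.

\bibitem{raskin} S.~Raskin, \emph{Homological methods in semi-infinite contexts}, arXiv:2002.01395.

\bibitem{roberts} P.~Roberts, \emph{A computation of local cohomology}, Contemp. Math. \textbf{159} (1994), 351--356.

\bibitem{SS} J.~\v{S}aroch and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~23.

\bibitem{stovicek} J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On purity and applications to coderived and singularity categories}, arXiv:1412.1615.

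\bibitem{weyl} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
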